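\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\begin{document}

\title{Multifractal Interpolation with Power-Law Accuracy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a deterministic interpolation of smoothed densities, in any
dimension $d$, which returns the data exactly under averaging and whose
moments obey $\langle\rho_\epsilon^q\rangle=\langle\rho_{\epsilon_0}^q\rangle
(\epsilon_0/\epsilon)^{K(q)}(1+O(\epsilon^\delta))$. A nontrivial scaling
function can be realized with this accuracy for $0<q<q_*$ if and only if it is
real-analytic there, $K''>0$ and $qK'-K<d$. This includes the universal
multifractals up to the order $q_s=(d/C_1)^{1/\alpha}$. For them the range of
orders cannot be enlarged, and the error cannot decrease faster than every
power of the scale.
\end{abstract}

\section{Introduction}

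Measurements of a strongly intermittent field, such as rainfall or turbulent
dissipation, give only its averages over cells of some size $\epsilon_0$. A
model of the field has to supply the variability at scales
$\epsilon\ll\epsilon_0$. Bar'yahtar, Gonchar, Schertzer and Yanovsky
\cite{bgsy} asked for an interpolation which gives the data back when averaged,
rests on a similarity principle, and has the moment scaling function $K(q)$ of
a universal multifractal \cite{sl}. They proposed an iteration, and they found
ratios of moments which do not depend on the scale for such multifractals. The
universal $K$ is a formal fixed point of their iteration. However, as we show
at the end of Section 3, from step-function data the iteration converges to
$K=0$.

Other constructions meet a part of these requirements. Random log-stable
cascades, which are used for downscaling (see, e.g., \cite{gts}), conserve mass
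and have the universal moments in the ensemble mean. For a single realization
their exponents are known as logarithmic limits \cite{mol}. The closest earlier
result known to us is due to Barral \cite{bar}, who realized every possible
scaling function by a deterministic measure; see also \cite{bs}, and
\cite{kq,hlt} for pressure functions. These theorems allow nonsmooth $K$, and
Barral's also covers negative orders and the singularity spectrum. But they fix
the moments only up to a factor $\epsilon^{o(1)}$, which does not even imply
that the ratios of Ref.~\cite{bgsy} stay bounded. True asymptotics of the
moments are known for self-similar measures with finitely many pieces
\cite{ols}. There $K$ cannot be chosen freely, and even H\"older potentials on
finite alphabets miss some analytic convex functions \cite{mp}. Self-similar
measures with infinitely many pieces were studied in \cite{meh,rm}, where the
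spectrum is computed from given weights.

In this paper we find all scaling functions of positive orders that can be
realized with a relative error $O(\epsilon^\delta)$. Each of them is produced
by iterating one substitution with countably many pieces, and one more
substitution makes the prefactor of the power law equal to one. The main step
is an exact expansion of a positive analytic function in peaked functions, with
positive, quantized and exponentially decreasing coefficients. Removing the
peaks a portion at a time is modelled on the Furstenberg--Lyons--Sullivan
discretization of Brownian motion \cite{ls}. We also use saddle-point inversion
\cite{dan}, renewal theory as in \cite{lal,ols}, and Barral's device of giving
each singularity its own subcube.

\section{Formulation of the problem and the substitution algorithm}

Fix integers $d\ge1$, $b\ge2$, and put $B=b^d$, $L=\ln B$. We divide
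$Q=[0,1)^d$ into $B^n$ equal cubes, the cells of level $n$. Angular brackets
denote the mean over $Q$. A \emph{cascade} is a sequence of functions
$\phi_n\ge0$, constant on the cells of level $n$, such that $\phi_0=1$ and
averaging $\phi_{n+1}$ over these cells gives $\phi_n$. We write
$M_n(q)=\langle\phi_n^q\rangle$.

Let the data $\rho_{\epsilon_0}\ge0$ be constant on the cubes of a grid of step
$\epsilon_0=1/p$, with $p$ an integer. Any cascade interpolates them by
\begin{equation}\label{int}
\rho_\epsilon(x)=\rho_{\epsilon_0}(x)\,\phi_n(px\bmod1),\qquad
\epsilon=\epsilon_0b^{-n}.
\end{equation}
Averaging $\rho_\epsilon$ returns every earlier step, including the data, and
$\langle\rho_\epsilon^q\rangle=\langle\rho_{\epsilon_0}^q\rangle M_n(q)$.

Let $J=(0,q_*)$ with $1<q_*\le\infty$. Let $K\not\equiv0$ be a function on $J$
with $K(0+)=K(1)=0$, and put $\kappa=K\ln b$. The problem is to find a cascade
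with
\begin{equation}\label{law}
M_n(q)=A(q)\,e^{n\kappa(q)}\bigl(1+O(e^{-\delta n})\bigr),\qquad A(q)>0,
\end{equation}
preferably with $A\equiv1$. Estimates of this kind are always meant to be
uniform on each compact subinterval of $J$, with a positive exponent that may
depend on the subinterval. We call $K$ \emph{admissible} if
\begin{equation}\label{adm}
K\text{ is real-analytic},\qquad K''>0,\qquad qK'(q)-K(q)<d
\qquad\text{on }J.
\end{equation}
Until the converse part of Section 3 we assume (\ref{adm}). Put
$s(u)=L-u\kappa'(u)+\kappa(u)$. Convexity gives $0<s<L$. It also gives
$\kappa'(u)\le u\kappa'(u)-\kappa(u)$ for $u\ge1$, so $\kappa'<L$ on $J$. Hence
$-L<\kappa<0$ on $(0,1)$, while $\kappa\ge0$ on $[1,q_*)$.

Define
\[
n_k=2^{k+1}-1,\qquad Q_k=[0,b^{-k^2})^d,\qquad T_k=Q_{k-1}\setminus Q_k .
\]
Let $V_k=B^{-k^2}$ and $\tau_k=V_{k-1}-V_k$ be the volumes of $Q_k$ and $T_k$.
The shell $T_k$ consists of $B^{2k-1}-1$ cells of level $k^2<n_k$. The cells of
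level $n_k$ in $T_k$, $k\ge1$, are called \emph{tiles}. They partition
$Q\setminus\{0\}$. A \emph{generator} is a function $g>0$, constant on each
tile, with $\langle g\rangle=1$. Its average over the cells of level $n$ is
denoted by $g_n$. A generator transforms a cascade $\phi$ into a new one, whose
$n$-th term is obtained by three operations.

1. Every tile of level $n_k\le n$ receives a contracted copy of $\phi_{n-n_k}$
(operation {\bf C}).

2. The copy is multiplied by the value of $g$ on the tile (operation {\bf W}).

3. The rest of the cube is filled with $g_n$ (operation {\bf F}).

\noindent In other words,
\begin{equation}\label{sub}
({\bf S}_g\phi)_n(x)=
\begin{cases}
g(x)\,\phi_{n-n_k}(b^{n_k}x\bmod1),& x\in T_k,\ n_k\le n,\\
g_n(x)&\text{otherwise}.
\end{cases}
\end{equation}
Both lines are consistent under averaging, and they agree when $n=n_k$, so this
is a cascade. The equation $\phi={\bf S}_g\phi$ expresses $\phi_n$ through
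earlier terms. It has one solution, which is strictly positive, and which we
call the \emph{self-similar cascade} of $g$. Only finitely many shells are
needed for each $\phi_n$, because the mass of the corner cell follows from
$\langle g\rangle=1$.

It remains to choose $g$. Put
\[
P_k(q)=e^{-n_k\kappa(q)}\int_{T_k}g^q\,dx .
\]
We shall solve the equation $\sum_kP_k=G$ for any real-analytic $G>0$ on $J$
such that, for some constant $C$,
\begin{equation}\label{G}
G(1)=1,\qquad \liminf_{q\to0}G(q)\ge1,\qquad G(q)\ge C^{-1-q}.
\end{equation}
The choice $G=1$ will give (\ref{law}), and the choice $G=1/A$ will remove the
prefactor. For $u\in J$ let
\[
D(z,u)=\kappa(z)-\kappa(u)-\kappa'(u)(z-u),\qquad
\beta_{n,u}(z)=e^{-nD(z,u)} .
\]
For real $q$ the function $D(q,u)\ge0$ grows when either argument moves away
from the other, so $\beta_{n,u}$ is a peak of height one at $u$. A tile of
level $n$ on which $g=e^{n\kappa'(u)}$ contributes exactly
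$e^{-ns(u)}\beta_{n,u}$ to $\sum P_k$. We use the peaks centred on the grid
$U_n=\{u\in J:\ n\kappa'(u)\in\mathbb Z\}$.

Choose a continuous $v:J\to(0,1)$ so small that $\kappa$ and $G$ are
holomorphic near the set $\{u+it:\ u\in J,\ |t|\le v(u)\}$, and on this set
\[
\re D(u+it,u)\le-\kappa''(u)t^2/4,\qquad |G(u+it)|\le2G(u).
\]
The amount of the peak $\beta_{n,u}$ in a function $h$ is measured by
\[
\Lambda_{n,u}h=\frac1{2\pi}\int_{-v(u)}^{v(u)}h(u+it)\,e^{nD(u+it,u)}\,dt ,
\]
which is real when $h$ is real on $J$.

Let $I_0=\emptyset$, and let $I_1,I_2,\dots$ be compact intervals exhausting
$J$, each in the interior of the next. The recipe uses numbers $X_k>0$, a
function $\sigma>0$ and a slowly growing integer sequence $\ell(k)$, all fixed
in Section 3. Suppose that $g$ is known on $T_1,\dots,T_{k-1}$, and put
$h_k=G-\sum_{i<k}P_i$. For each $u\in U_{n_k}\cap I_{\ell(k)}$ we set
$g=e^{n_k\kappa'(u)}$ on
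\begin{equation}\label{N}
N_u=\Bigl\lfloor e^{n_ks(u)}\bigl(\Lambda_{n_k,u}h_k-e^{-n_k\sigma(u)}\bigr)
\Bigr\rfloor
\end{equation}
tiles of $T_k$. On the other tiles of $T_k$ we set $g=e^{-X_k}$.

The position of the tiles matters too. Each $u$ with $N_u\ge1$ gets its own
cell of level $k^2$ in $T_k$. We subdivide this cell $m=n_k-k^2$ times. At the
$i$-th subdivision we keep all $B$ subcells of each kept cell if
$\lceil(i/m)\log_BN_u\rceil$ has increased, and one subcell otherwise. We shall
see that $N_u\le B^m$, so at least $N_u$ tiles are kept, and we take any $N_u$
of them. At the level $k^2+\lambda m$, $0\le\lambda\le1$,
\begin{equation}\label{tree}
\text{they meet at most }BN_u^{\lambda}\text{ cells, with at most }
BN_u^{1-\lambda}\text{ tiles in each.}
\end{equation}

\section{Analysis of the moments of the interpolating functions}

Let $\phi$ be the self-similar cascade of $g$, and let $Z_n=e^{-n\kappa}M_n$.
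Integrating the $q$-th power of (\ref{sub}) gives the renewal equation
\begin{equation}\label{ren}
Z_n=R_n+\sum_{k:\,n_k\le n}P_kZ_{n-n_k},
\end{equation}
where
\[
R_n=\sum_{k:\,n_k>n}R_{k,n},\qquad
R_{k,n}(q)=e^{-n\kappa(q)}\int_{T_k}g_n^q\,dx .
\]
We show in turn that the recipe gives $\sum P_k=G$ with exponentially small
terms, that $R_n$ is exponentially small, and that (\ref{law}) follows. The
letters $c,C,\theta$ denote positive constants which may change from line to
line.

\medskip\noindent{\bf One step of the expansion.}
A \emph{function of level $m$} is a finite sum
$P(z)=e^{-m\kappa(z)}\sum c_ie^{zx_i}$ with $c_i\ge0$ and real $x_i$. Thus
$P_k$ has level $n_k$, while $\beta_{n,u}$ and $R_n$ have level $n$. By the
triangle inequality,
\begin{equation}\label{lev}
|P(u+it)|\le P(u)\,e^{-m\re D(u+it,u)} .
\end{equation}
Let $\mathcal H_n$ consist of the functions $h=G-S$, where $S$ is a finite sum
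of functions of levels at most $n/2$ and $S\le G$ on $J$. For
$h\in\mathcal H_n$ and $|t|\le v(u)$, (\ref{lev}) gives
\begin{equation}\label{H}
\bigl|h(u+it)\,e^{nD(u+it,u)}\bigr|\le3G(u)\,e^{-n\kappa''(u)t^2/8}.
\end{equation}
In particular $\Lambda_{n,u}h=O(n^{-1/2})$ on compact sets, uniformly in $h$.

\medskip\noindent{\bf Lemma 1.} {\it Let $I,I'\subset J$ be compact intervals,
with $I$ in the interior of $I'$. There is $\theta>0$ such that the following
holds for all sufficiently large $n$. Let $h\in\mathcal H_n$ and
$h^+=h-\sum_{u\in U_n}a_u\beta_{n,u}$, where the sum is finite, $a_u\ge0$ and
$\sum a_u\le n$. Suppose that $r_u=\Lambda_{n,u}h-a_u\ge0$ for
$u\in U_n\cap I'$. Then for $q\in I$, with $\bar q$ a point of $U_n$ nearest
to $q$,}
\begin{align}
\min\{h^+(q),\ \Lambda_{2n+1,q}h^+\}&\ge r_{\bar q}/n-e^{-\theta n},
\label{low}\\
h^+(q)&\le\sum_{u\in U_n\cap I'}r_u+e^{-\theta n}.\label{up}
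\end{align}

{\it Proof.} Call a quantity negligible if it is $O(e^{-\theta n})$ uniformly
in $q$, $h$ and the $a_u$. Put $w=\min_{I'}v$. We choose three more positive
constants $\eta,w_1,\eta_1$ in this order, each sufficiently small in terms of
the preceding ones. Let $z_0=q+it_0$ with $|t_0|\le w_1$. We first prove that
\begin{equation}\label{rec}
h(z_0)=\sum_{u\in U_n,\ |u-q|\le\eta}(\Lambda_{n,u}h)\,\beta_{n,u}(z_0)
+\text{negligible}.
\end{equation}
The sum has $O(n)$ terms. The term with $n\kappa'(u)=j$ is $1/2\pi i$ times the
integral of
\[
\Psi_j(z)=h(z)\,e^{n(\kappa(z)-\kappa(z_0))-j(z-z_0)}
\]
from $u-iv(u)$ to $u+iv(u)$. For $|x-q|\le\eta$ and $|t|\le v(x)$, (\ref{H})
gives
\[
|\Psi_j(x+it)|\le C\exp\bigl\{n\,[D(x,u)-D(q,u)-ct^2+Cw_1^2]\bigr\}.
\]
Since $D(x,u)=O(\eta^2)$, this is negligible for $|t|\ge w$. It is also
negligible on the line $x=u$ if $|u-q|\ge\eta/2$.

Let $u_-<u_+$ be the extreme points in the sum, and $j_\pm$ the corresponding
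integers. At a negligible cost we cut all the segments at $|t|=w$ and move them
to $\re z=u_+$. There we sum the geometric progression:
\[
\sum_{j=j_-}^{j_+}\Psi_j(z)=\frac{\Psi_{j_-}(z)}{1-e^{z_0-z}}
-\frac{e^{z_0-z}\,\Psi_{j_+}(z)}{1-e^{z_0-z}} .
\]
The denominator is bounded away from zero on the boundary of the rectangle
$[u_-,u_+]\times[-w,w]$. The second fraction is negligible on the right side of
the rectangle. The first is negligible on the other three sides, and its only
pole inside is $z_0$, with residue $h(z_0)$. This proves (\ref{rec}).

The terms $a_u\beta_{n,u}(z_0)$ with $|u-q|>\eta$ have a negligible sum,
because $|\beta_{n,u}(z_0)|\le e^{-nD(q,u)+Cnw_1^2}$. Therefore
\begin{equation}\label{rest}
h^+(z_0)=\sum_{|u-q|\le\eta}r_u\beta_{n,u}(z_0)+\text{negligible},
\qquad 0\le r_u\le C.
\end{equation}
Take $z_0=q$. We have $0<\beta_{n,u}(q)\le1$, and $\beta_{n,\bar q}(q)\to1$
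since $\bar q-q=O(1/n)$. This gives both bounds on $h^+(q)$.

By (\ref{lev}) and (\ref{H}), the part $|t|>w_1$ of the integral
$\Lambda_{2n+1,q}h^+$ is negligible. In the remaining part we insert
(\ref{rest}). Up to a negligible term the result is $\sum r_u\gamma_u$, where
\[
\gamma_u=\frac1{2\pi i}\int_{q-iw_1}^{q+iw_1}e^{(2n+1)D(z,q)-nD(z,u)}\,dz .
\]
These numbers are real, and $|\gamma_u|\le\beta_{n,u}(q)$, which is negligible
for $|u-q|>\eta_1$. For $|u-q|\le\eta_1$ define $u'$ by
\[
(n+1)\kappa'(u')=(2n+1)\kappa'(q)-n\kappa'(u).
\]
Then $|u'-q|\le C|u-q|$, and the integrand equals
$\beta_{n,u}(q)\beta_{n+1,u'}(q)\,e^{(n+1)D(z,u')}$. Moving the segment to
$\re z=u'$ has a negligible cost, since $\eta_1$ is small compared with $w_1$.
Laplace's method now gives
\[
\gamma_u=\beta_{n,u}(q)\,\beta_{n+1,u'}(q)\,
\frac{1+o(1)}{\sqrt{2\pi n\kappa''(u')}}+\text{negligible}.
\]
So every $\gamma_u$ is positive up to a negligible term, and
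$\gamma_{\bar q}\ge cn^{-1/2}$. This completes the proof of (\ref{low}).
\hfill$\square$

\medskip\noindent{\bf The generator.}
We now fix the parameters of the recipe. Let $\theta_j\le1$ be an exponent
given by Lemma 1 for the pair $I_j,I_{j+1}$. Take a continuous $\sigma>0$ on
$J$ with $2\sigma\le\theta_j$ on $I_j\setminus I_{j-1}$. By (\ref{G}),
$\kappa(0+)=0$ and $\kappa>-L$, we can choose $1>q_1>q_2>\dots\to0$, and then
$X_k\ge n_k^2$, so that
\begin{align}
e^{n_k(qL-\kappa(q))}&\le(1+V_k/4)\,G(q)&&\text{for }q\le q_k,\label{b1}\\
e^{-qX_k-n_k\kappa(q)}&\le e^{-n_k}G(q)&&\text{for }q\ge q_k.\label{b2}
\end{align}
The sequence $\ell(k)$ starts from $\ell(1)=0$ and increases to infinity by
steps of 0 or 1. In the next proof, ``for large $k$'' means that $k$ exceeds a
threshold which depends only on $\ell$ and on the objects already fixed, and
not on the earlier steps. We let $\ell(k)$ reach a value $\ell\ge1$ only after
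$k-1$ has passed the thresholds for $0,\dots,\ell$.

\medskip\noindent{\bf Lemma 2.} {\it The recipe of Section 2 defines a
generator. It satisfies $\sum_kP_k=G$ on $J$ and $P_k=O(e^{-\theta n_k})$.}

\medskip
{\it Proof.} We prove by induction that the first $k-1$ steps can be carried
out, that $h_k>0$ on $J$, and that, if $\ell(k)\ge1$,
\begin{equation}\label{ind}
\Lambda_{n_k,u}h_k\ge e^{-n_k\sigma(u)}\qquad\text{for }u\in I_{\ell(k)+2}.
\end{equation}
For $k=1$ we have $h_1=G>0$. Assume the statement for $k$, and write $n=n_k$,
$n'=n_{k+1}=2n+1$, $\ell=\ell(k)$. Then $h_k\in\mathcal H_n$. Put
$a_u=N_ue^{-ns(u)}$ for $u\in U_n\cap I_\ell$, and $a_u=0$ for other $u$.

If $\ell=0$, then $g=e^{-X_k}$ on the whole shell. If $\ell\ge1$, then
$0\le a_u\le Cn^{-1/2}$ by (\ref{ind}) and (\ref{H}), and $U_n\cap I_\ell$ has
$O(2^k)$ points. For large $k$ the shell therefore has enough cells of level
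$k^2$, and $\sum a_u\le n$. Also $N_u\le e^{ns(u)}\le B^{n-k^2}$, since
$\max_{I_\ell}s<L$. Thus the step can be carried out, and
\[
P_k=\sum_ua_u\beta_{n,u}+E_k,\qquad
0\le E_k(q)\le\tau_ke^{-qX_k-n\kappa(q)},
\]
where $E_k$ has level $n$. By convexity, $D(q,u)\ge c(1+q)$ for $u\in I_\ell$
and $q\notin I_{\ell+1}$. Hence, by (\ref{G}), for large $k$
\begin{equation}\label{tail}
\sum_ua_u\beta_{n,u}(q)\le ne^{-cn(1+q)}\le\tau_kG(q)/4
\qquad(q\notin I_{\ell+1}).
\end{equation}
The same bound was secured at each earlier step. We consider two cases.

\smallskip
{\it Case 1: $q\notin I_{\ell+1}$, or $\ell=0$.} Let $m\ge0$ be the number of
indices $i\ge1$ with $q\le q_i$. On $T_i$ we have $g\le B^{n_i}$, because
$\kappa'<L$. So (\ref{b1}) gives $P_i(q)\le\tau_i(1+V_m/4)G(q)$ for the
completed steps with $i\le m$. For those with $i>m$, (\ref{b2}) and
(\ref{tail}) give $P_i(q)\le\tau_iG(q)/2$. Since
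$(1-V_m)(1+V_m/4)+V_m/2\le1-V_m/4$, we obtain
\begin{equation}\label{out}
h_{k+1}(q)\ge V_mG(q)/4>0,\qquad P_i(q)\le2\tau_iG(q)\quad(i\le k).
\end{equation}
Let in addition $q\in I_{\ell+3}$. Laplace's method and (\ref{lev}) give,
uniformly in $q$ and $i\le k$,
\[
\Lambda_{n',q}G=\frac{G(q)+o(1)}{\sqrt{2\pi n'\kappa''(q)}},\qquad
|\Lambda_{n',q}P_i|\le\frac{P_i(q)(1+o(1))}{\sqrt{2\pi(n'-n_i)\kappa''(q)}} .
\]
As $(1-x)^{-1/2}\le1+x$ on $[0,1/2]$, it follows that
\[
\sqrt{2\pi n'\kappa''(q)}\;\Lambda_{n',q}h_{k+1}\ge
h_{k+1}(q)-\frac{2G(q)}{n'}\sum_in_i\tau_i-o(1).
\]
The series $\sum n_i\tau_i$ converges, and $m$ is bounded on $I_{\ell+3}$. By
(\ref{out}) the right side exceeds a positive constant for large $k$. Hence
$\Lambda_{n',q}h_{k+1}\ge e^{-n'\sigma(q)}$ for large $k$.

\smallskip
{\it Case 2: $\ell\ge1$ and $q\in I_j\setminus I_{j-1}$ with $j\le\ell+1$.} By
(\ref{N}) and (\ref{ind}), $r_u=\Lambda_{n,u}h_k-a_u\ge e^{-n\sigma(u)}$ on
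$U_n\cap I_{\ell+2}$. So Lemma 1 applies to $h_k$ and the pair $I_j,I_{j+1}$,
and $h_{k+1}=h^+-E_k$. For large $k$ we have $q\ge q_k$ and
$\sigma(\bar q)\le3\sigma(q)/2$. By (\ref{lev}) and (\ref{b2}),
$|\Lambda_{n',q}E_k|\le E_k(q)\le e^{-n}G(q)$. Now (\ref{low}) shows that, for
large $k$, both $h_{k+1}(q)$ and $\Lambda_{n',q}h_{k+1}$ are at least
\[
n^{-1}e^{-3n\sigma(q)/2}-(1+G(q))\,e^{-2n\sigma(q)}\ge e^{-n'\sigma(q)} .
\]
Since $\ell(k+1)+2\le\ell+3$, the two cases complete the induction.

\smallskip
Finally, fix $j$. Once $\ell(k)\ge j+1$, (\ref{N}) gives
$r_u\le e^{-n_k\sigma(u)}+e^{-n_ks(u)}$ on $U_{n_k}\cap I_{j+1}$. By
(\ref{up}),
\[
0<P_{k+1}<h_{k+1}=O(e^{-\theta n_k})\quad\text{on }I_j .
\]
Thus $\sum P_k=G$ at the stated rate. At $q=1$ this says that
$\langle g\rangle=1$. \hfill$\square$

\medskip\noindent{\bf The unresolved part of the cube.}
Put $\omega_n=B^n\sum_{i:\,i^2\ge n}P_i(1)$. Here $P_i(1)$ is the mass of
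$T_i$. By Lemma 2, $\omega_n$ decreases faster than any exponential in $n$, and
$\omega_{k^2}=O(e^{-\theta n_k})$. The shells with $i^2>n$, together with the
origin, form a union of cells of level $n$. On this set $g_n\le\omega_n$, so
\begin{equation}\label{R1}
R_{k,n}(q)\le\tau_ke^{-n\kappa(q)}\omega_n^q\qquad(n<k^2).
\end{equation}
For $k^2\le n<n_k$ put $\lambda=(n-k^2)/(n_k-k^2)$. By (\ref{tree}), the tiles
of a given $u$, taken alone, contribute to $R_{k,n}$ at most
$B^{1+q}\Gamma_u(\lambda)$, where
\[
\Gamma_u(\lambda)=e^{-n\kappa(q)}B^{-n}N_u^{\lambda}
\bigl(N_u^{1-\lambda}B^{n-n_k}e^{n_k\kappa'(u)}\bigr)^q .
\]
The function $\ln\Gamma_u$ is affine in $\lambda$, and
\[
\sum_u\Gamma_u(1)\le P_k(q),\qquad
\sum_u\Gamma_u(0)\le Y_k(q):=\tau_ke^{-k^2\kappa(q)}\omega_{k^2}^q .
\]
Different $u$ occupy different cells of level $k^2$, and the other tiles add at
most $e^{-X_k}$ to $g_n$. H\"older's inequality therefore gives
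\begin{equation}\label{R2}
R_{k,n}(q)\le(2B)^{1+q}\bigl(\tau_ke^{-qX_k-n\kappa(q)}
+P_k^{\lambda}Y_k^{1-\lambda}\bigr)\qquad(k^2\le n<n_k).
\end{equation}
On compact sets the right side is $O(e^{-\theta n_k})$. Summing (\ref{R1}) and
(\ref{R2}) over $k$, we get $R_n=O(e^{-\theta n})$.

\medskip\noindent{\bf Solution of the renewal equation.}
Take $G=1$. By (\ref{ren}),
\[
\sum_nZ_n\zeta^n=\frac{\sum_nR_n\zeta^n}{1-\sum_kP_k\zeta^{n_k}} .
\]
For $q$ in a compact interval, both series on the right converge in a disc of
radius greater than one. All $P_k$ are positive and their sum is one. So a zero
of the denominator in $|\zeta|\le1$ satisfies $\zeta^3=\zeta^7=1$, that is,
$\zeta=1$, and this zero is simple. The denominator divided by $1-\zeta$ is
continuous in $(q,\zeta)$. By compactness it stays away from zero in a slightly
larger disc. Cauchy's formula now gives $Z_n=A+O(e^{-\delta n})$, with
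\begin{equation}\label{A}
A=\frac{\sum_k\sum_{n<n_k}R_{k,n}}{\sum_kn_kP_k}>0 .
\end{equation}
By (\ref{lev}), the series $\sum R_n$ and $\sum n_kP_k$ converge locally
uniformly in a complex neighbourhood of $J$. So $A$ is real-analytic, and the
self-similar cascade satisfies (\ref{law}).

\medskip\noindent{\bf Removal of the prefactor.}
We check that $1/A$ satisfies (\ref{G}). Since $Z_n(1)=1$, we have $A(1)=1$.
The denominator in (\ref{A}) is at least one. For $q\ge1$, (\ref{R1}) and
(\ref{R2}) give $R_{k,n}\le C^{1+q}(\tau_k+P_k)$, and hence $A\le C^{1+q}$.

Now let $q<1$ be so small that $-\kappa(q)\le L/2$, and put
$\bar\tau_k=\tau_kB^{k^2/2}$. Both $Y_k$ and the right side of (\ref{R1}) are
at most $C\bar\tau_k$. In (\ref{R2}) we have $e^{-qX_k-n\kappa(q)}\le2$ by
(\ref{b1}) and (\ref{b2}). We also have
$P_k^\lambda Y_k^{1-\lambda}\le e^{-k(1-\lambda)}P_k+e^kY_k$. Summation over
$n$ gives
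\[
\sum_{n<n_k}R_{k,n}\le C\bigl(n_kP_k/k+n_ke^k\bar\tau_k\bigr),
\]
with $C$ independent of $q$. We use this for $k>k_0$. For $k\le k_0$ we use
instead that $R_{k,n}$ and $P_k$ both tend to $\tau_k$ as $q\to0$. Thus
\[
\limsup_{q\to0}A(q)\le1+C/k_0+C\sum_{k>k_0}n_ke^k\bar\tau_k .
\]
The series converges, so letting $k_0\to\infty$ gives $\limsup A\le1$. With the
continuity of $A$, this proves (\ref{G}) for $1/A$.

Let $\tilde g$ be the generator of Lemma 2 for $G=1/A$, with the corresponding
$\tilde P_k$ and $\tilde R_n$. Apply it once to the self-similar cascade
$\phi$. By (\ref{sub}), the normalized moments of ${\bf S}_{\tilde g}\phi$ are
\[
\tilde R_n+\sum_{n_k\le n}\tilde P_kZ_{n-n_k}
=A\sum_k\tilde P_k+O(e^{-\delta n})=1+O(e^{-\delta n}).
\]
We have proved that (a) implies (c) and (d) in the following statement.

\medskip\noindent{\bf Theorem.} {\it Let $J=(0,q_*)$, $1<q_*\le\infty$, and let
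$K\not\equiv0$ satisfy $K(0+)=K(1)=0$. For any $d\ge1$ and $b\ge2$ the
following are equivalent:

(a) $K$ is real-analytic, $K''>0$ and $qK'-K<d$ on $J$;

(b) some cascade satisfies (\ref{law});

(c) some self-similar cascade satisfies (\ref{law});

(d) some strictly positive cascade satisfies (\ref{law}) with $A\equiv1$.}

\medskip\noindent{\bf The converse.}
Each of (c), (d) implies (b), so it remains to derive (a) from (b). For a power
law that is exact at two scales, analyticity follows at once by division (see,
e.g., \cite{sf}). With an error term we argue as in Bernstein's theorem on
geometrically fast approximation. We use the two-constants theorem \cite{ran}:
if a holomorphic function is bounded in modulus by $M$ in a bounded domain, and
by $\varepsilon M$, $\varepsilon\le1$, on a part of the boundary whose harmonic
measure at $z$ is $\omega$, then its modulus at $z$ is at most
$\varepsilon^\omega M$.

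Assume (b). The function $\kappa=\lim n^{-1}\ln M_n$ is convex, hence
continuous, and $A$ is locally bounded. Each $M_n$ is a finite sum of
exponentials with positive coefficients, so it is entire and
$|M_n(z)|\le M_n(\re z)$. Put
\[
f_n=M_{n+1}/M_n,\qquad \Delta_n=M_{n+1}M_{n-1}-M_n^2 .
\]
Fix $u\in J$. Let $\delta$ be the exponent in (\ref{law}) near $u$, and let
$\eta=\delta/16$. In a small disc centred at $u$ we have
$|\Delta_n|\le Ce^{2n(\kappa(u)+\eta)}$. On its real diameter (\ref{law}) gives
an additional factor $e^{-\delta n}$. Applying the two-constants theorem to the
half-discs, we get, in a smaller disc,
\[
|\Delta_n|\le Ce^{2n(\kappa(u)+\eta)-\delta n/2}.
\]
Take $N$ large, and shrink the disc so that $|M_N|\ge e^{N(\kappa(u)-\eta)}$
and $|f_N|\ge e^{\kappa(u)-\eta/2}$ in it. Suppose that
$|f_m|\ge e^{\kappa(u)-\eta}$ for $N\le m<n$. Then
\[
|f_m-f_{m-1}|=\frac{|\Delta_m|}{|M_mM_{m-1}|}\le Ce^{-\delta m/4}
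\qquad(N<m\le n),
\]
with $C$ independent of $N$. For large $N$ this implies
$|f_n|\ge e^{\kappa(u)-\eta}$. By induction, $f_n$ converges uniformly in the
disc to a holomorphic function without zeros, equal to $e^\kappa$ on the real
axis. Hence $\kappa$ is analytic, and
\[
\re\kappa(z)=\lim n^{-1}\ln|M_n(z)|\le\kappa(\re z).
\]

The boundary values and $K\not\equiv0$ show that $\kappa$ is not affine. If
$\kappa''(u)=0$, convexity gives $D(z,u)=c(z-u)^m+\cdots$ with $c>0$ and even
$m\ge4$. On the ray $z=u+re^{2\pi i/m}$, $r\to0$, the last inequality becomes
$1\le\cos^m(2\pi/m)$, which is false. So $\kappa''>0$.

Finally, $(B^nM_n(q))^{1/q}$ is the $\ell^q$ norm of the list of values of
$\phi_n$, and it does not increase with $q>0$. Hence $(d+K(q))/q$ does not
increase, that is, $qK'-K\le d$. The left side is strictly increasing and $J$
is open, so the inequality is strict. The theorem is proved.

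\medskip\noindent{\bf Universal multifractals and their invariants.}
Let $0<C_1<d$, $\alpha>0$, and
\begin{equation}\label{um}
K(q)=\frac{C_1}{\alpha-1}\,(q^\alpha-q)\quad(\alpha\ne1),\qquad
K(q)=C_1\,q\ln q\quad(\alpha=1).
\end{equation}
Then $K''=C_1\alpha q^{\alpha-2}$ and $qK'-K=C_1q^\alpha$. So $K$ is admissible
on $(0,q_s)$, where $q_s=(d/C_1)^{1/\alpha}$. This is true even for $\alpha>2$,
where there is no L\'evy law. With the cascade of part (d), the interpolation
(\ref{int}) of arbitrary data satisfies
\begin{equation}\label{main}
\langle\rho_\epsilon^q\rangle=\langle\rho_{\epsilon_0}^q\rangle
\Bigl(\frac{\epsilon_0}{\epsilon}\Bigr)^{K(q)}
\Bigl(1+O\bigl((\epsilon/\epsilon_0)^\delta\bigr)\Bigr),\qquad 0<q<q_s,
\end{equation}
with an error term that does not depend on the data. The functions (\ref{um})
obey $K(aq)=qK(a)+a^\alpha K(q)$. Therefore, for nonzero data and
$a,q,aq\in(0,q_s)$, the invariants of Ref.~\cite{bgsy},
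\[
\frac{\langle\rho_\epsilon^{aq}\rangle}
{\langle\rho_\epsilon^a\rangle^q\,\langle\rho_\epsilon^q\rangle^{a^\alpha}},
\]
converge at a power rate to the values that they have on the data.

\medskip\noindent{\bf Limits of the convergence.}
For universal multifractals the result is sharp in three respects.

1. {\it The range of orders.} The monotonicity of $(d+K)/q$ needs only the
logarithmic limit $K=\lim n^{-1}\log_bM_n$. So no cascade has the scaling
function (\ref{um}) on an interval to the right of $q_s$, even in this weak
sense. For our cascades the limit at $q\ge q_s$ is $qK'(q_s)-d$. The upper
bound follows from the same monotonicity, and the lower bound from the
convexity of $\ln M_n$. This is the linearization known for realizations of
random cascades \cite{mol}.

2. {\it The form of the error.} Suppose that (\ref{law}) holds for (\ref{um})
with every $\delta>0$ on some compact interval $I\subset(0,\infty)$ of positive
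length. Then $\Delta_n$ decreases faster than any exponential on $I$. On
bounded sets in $\re z>0$ we have $|\Delta_n|\le e^{Cn}$. By the two-constants
theorem in a bounded domain slit along $I$, $\Delta_n$ decreases faster than
any exponential on every compact subset of $(0,\infty)$. There
$f_n/f_{n-1}=1+\Delta_n/M_n^2$ and $M_n\ge B^{-n}$. So $\ln f_n$ converges
faster than any exponential, and (\ref{law}) holds on all of $(0,\infty)$ with
$\kappa=\lim\ln f_n$. By the argument of the converse, this limit is analytic.
It therefore has the form (\ref{um}) for all $q>0$, which contradicts item 1.

3. {\it The number of tiles.} For a substitution with finitely many tiles, of
levels $m_i\ge1$ and values $y_i>0$, the renewal equation determines $\kappa$
from $\sum_iB^{-m_i}y_i^qe^{-m_i\kappa(q)}=1$. The solution is analytic on
$(0,\infty)$, with $|\kappa'|\le\max_i|\ln y_i|$. The derivative of (\ref{um})
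is unbounded on $(0,\infty)$, so the two cannot agree on any interval.

We close with the iteration of Ref.~\cite{bgsy}. It starts from a positive
density of mean one on $p$ intervals, and its $k$-th iterate has $p^{3^k}$
intervals. Let $\psi_k(q)$ be the logarithm of the $q$-th moment of this
iterate. Equation (9) of that paper states that
\[
\psi_{k+1}=(1+\mathcal T)\psi_k,\qquad
\mathcal T\psi(q)=\psi(\nu q)-q\psi(\nu),
\]
where $\nu$ is the control parameter. Now
$\mathcal T^j\psi_0(q)=\psi_0(\nu^jq)-q\psi_0(\nu^j)$ is the logarithm of the
$q$-th moment of $\rho^{\nu^j}/\langle\rho^{\nu^j}\rangle$, where $\rho$ is the
initial density. This function has mean one and is at most $p$, so
$|\mathcal T^j\psi_0(q)|\le|q-1|\ln p$ for $q>0$. By the binomial formula,
\[
\frac{|\psi_k(q)|}{\ln p^{3^k}}\le\Bigl(\frac23\Bigr)^k|q-1| .
\]
Thus the scaling function of the iterates tends to zero for all data and all
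$\nu$.

\vspace{5mm}
\noindent{\bf Results}

The scaling functions of positive orders that a conservative interpolation can
realize with power-law accuracy have been characterized. Each of them is
produced by a deterministic self-similar cascade in any dimension for which it
is admissible.

For universal multifractals the interpolation continues the moments of the data
according to (\ref{main}), and the moment invariants converge. The range
$q<q_s$, the power-law form of the error and the use of infinitely many tiles
cannot be improved.

These statements are asymptotic and refer to the grids of step
$\epsilon_0b^{-n}$. We have not estimated the exponent $\delta$ or the scale at
which the asymptotic regime begins, and we have not treated negative orders.

\end{document}
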